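\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spn}{\mathfrak{sp}_{2n}}
\newcommand{\gln}{\mathfrak{gl}_{n}}
\newcommand{\Web}{\mathbf{Web}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\FRep}{\mathbf{FundRep}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\cu}{\mathrm{cup}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\qdim}{qdim}

\tikzset{web/.style={scale=.38,very thick,font=\scriptsize,
  baseline={([yshift=-.5ex]current bounding box.center)}}}
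\newcommand{\Yweb}[2]{\begin{tikzpicture}[web]
  \draw (-.7,0) node[below]{$#1$} -- (0,.9) -- (.7,0) node[below]{$#2$};
  \draw (0,.9) -- (0,1.9) node[above]{$k{+}1$};
\end{tikzpicture}}
\newcommand{\Iweb}[1]{\begin{tikzpicture}[web]
  \draw (-.7,0) node[below]{$k$} -- (0,.9) -- (.7,0) node[below]{$1$};
  \draw (0,.9) -- node[right]{$#1$} (0,2.1);
  \draw (-.7,3) node[above]{$k$} -- (0,2.1) -- (.7,3) node[above]{$1$};
\end{tikzpicture}}

\begin{document}

\title{Type $C$ webs from type $A$ Schur--Weyl duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodish, Elias, Rose and Tatham showed that a category of trivalent webs is
equivalent to the category of tensor products of fundamental representations of
$U_q(\spn)$. We give a short proof of their theorem. Fullness and faithfulness
follow together from one induction on the number of boundary points, whose main
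input is Schur--Weyl duality for $U_q(\gln)$.
\end{abstract}

\maketitle

\section{Introduction}

Kuperberg \cite{Kup} described the tensor products of fundamental
representations of the rank two quantum groups by planar graphs and local
relations, and asked for such descriptions in higher rank. The answer in type $A$
is due to Cautis--Kamnitzer--Morrison \cite{CKM}, and the answer in type $C$ to
Bodish--Elias--Rose--Tatham \cite{BERT}. This paper gives a simpler proof of the
type $C$ theorem.

\subsection{Statement of results}

Fix $n\ge1$. All categories are linear over $\C(q)$, and
$[k]=(q^k-q^{-k})/(q-q^{-1})$. Diagrams are read upwards. We write $f^*$ for the
half-turn of a diagram $f$. If $f$ has two lower and two upper ends and $f^*=f$,
we write $\bar f$ for its quarter-turn.

\begin{defn}[{\cite[Definition 1.1]{BERT}}]\label{def:web}
The pivotal category $\Web(\spn)$ is generated by self-dual objects $1,\dots,n$,
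drawn as unoriented edges, and by the vertices
\[
m_{1,k}=\Yweb{1}{k}\ ,\qquad m_{k,1}=\Yweb{k}{1}\qquad(1\le k\le n-1),
\]
which coincide when $k=1$. Edges labeled $0$ are erased, and a diagram with an
edge labeled $n+1$ is zero. Let $\cu$ and $\cp$ be the $1$-labeled cup and cap,
and put
\begin{gather*}
s_{k,1}=m_{1,k}^*,\qquad s_{1,k}=m_{k,1}^*,\qquad
H=s_{1,1}m_{1,1},\qquad E=\cu\circ\cp,\\
\delta=-\frac{[n][2n+2]}{[n+1]},\qquad \gamma_k=\frac{[n-k]}{[n-k+1]}.
\end{gather*}
The relations are
\begin{align}
\cp\circ\cu&=\delta,\tag{a}\label{a}\\
\cp\circ s_{1,1}&=0,\tag{b}\label{b}\\
m_{1,k-1}\,s_{1,k-1}&=[k]\,\id_k,\tag{c}\label{c}\\
m_{1,k+1}(\id_1\ot m_{k,1})&=m_{k+1,1}(m_{1,k}\ot\id_1),\tag{d}\label{d}
\end{align}
and, for $1\le k\le n$,
\begin{equation}\tag{e}\label{e}
s_{k,1}m_{k,1}=(m_{k-1,1}\ot\id_1)\bigl(\id_{k-1}\ot(\bar H-\gamma_kE)\bigr)
(s_{k-1,1}\ot\id_1)+\tfrac{[n-k]}{[n]}\,\id_{k\ot1}.
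\end{equation}
\end{defn}

Relation \eqref{e} is the last relation of \cite{BERT}, turned through a right
angle:
\[
\Iweb{k{+}1}=
\begin{tikzpicture}[web]
  \draw (0,0) node[below]{$k$} -- node[left]{$k{-}1$} (0,3) node[above]{$k$};
  \draw (0,.6) -- (1,1.5) -- (0,2.4);
  \draw (1,1.5) -- node[above]{$2$} (2,1.5);
  \draw (2.7,0) node[below]{$1$} -- (2,1.5) -- (2.7,3) node[above]{$1$};
\end{tikzpicture}
-\frac{[n-k]}{[n-k+1]}\Iweb{k{-}1}
+\frac{[n-k]}{[n]}
\begin{tikzpicture}[web]
  \draw (0,0) node[below]{$k$} -- (0,3) node[above]{$k$};
  \draw (1.2,0) node[below]{$1$} -- (1.2,3) node[above]{$1$};
\end{tikzpicture}.
\]

Let $\Rep$ be the category of finite-dimensional type I representations of
$U_q(\spn)$, with the ribbon structure recalled in \S\ref{sec:pivotal}. Let
$\FRep(U_q(\spn))$ be its full subcategory on the tensor products of the
fundamental representations $V_k=V_{\varpi_k}$.

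\begin{thm}[\cite{BERT}]\label{thm:main}
The assignment $k\mapsto V_k$ extends to an equivalence
$\Phi\colon\Web(\spn)\to\FRep(U_q(\spn))$ of $\C(q)$-linear ribbon categories.
\end{thm}

The braiding on $\Web(\spn)$ is the one used in \cite{BERT}. It is written out
in \eqref{eq:g} and \eqref{eq:braiding}.

\subsection{The goal of this paper}

The proof in \cite{BERT} finds the functor by solving for unknown coefficients.
It takes fullness from Schur--Weyl duality for the Birman--Murakami--Wenzl (BMW)
algebra \cite{Hu}. For faithfulness it develops a calculus of quadrivalent
graphs, reduces to pattern-avoiding matchings, and counts these using work of
Sundaram \cite{Sun}.

Our aim is to show that none of these steps is needed. We use no result of
\cite{BERT}, no fundamental theorem of symplectic invariant theory (classical or
quantum), and no structure theory of BMW algebras. We quote only the following:
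\begin{itemize}
\item standard facts about $\Rep$, listed in \S\ref{sec:reps} and
\S\ref{sec:pivotal};
\item Jimbo's Schur--Weyl duality in type $A$ (Theorem \ref{thm:jimbo});
\item Reidemeister's theorem, and the fact that a descending knot diagram is
unknotted.
\end{itemize}

Section \ref{sec:background} collects the background and discusses earlier work.
Section \ref{sec:diag} rewrites relation \eqref{e} as a recursion.
Section \ref{sec:outline} outlines the argument, and Section \ref{sec:proof}
carries it out.

\section{Background}\label{sec:background}

\subsection{Representations in type $C$}\label{sec:reps}

See \cite[Chapter 10]{CP} for this material. We normalize the form on weights by
$(\epsilon_i,\epsilon_j)=\delta_{ij}$. The category $\Rep$ is semisimple. Its
simple objects $V_\lambda$ are indexed by the partitions $\lambda$ with at most
$n$ rows. They are absolutely simple and self-dual, and have the same characters
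as their classical counterparts. The weight $\varpi_k$ is a column of $k$ boxes.
Put $V=V_1$, and let $V_0$ be the trivial representation.

The Pieri rule says that $V_\lambda\ot V$ is the sum of the $V_\mu$, each taken
once, with $\mu$ obtained from $\lambda$ by adding or removing a box. It has
three consequences that we will use.
\begin{enumerate}
\item[(P1)] $V_\lambda$ occurs in $V^{\ot m}$ if and only if $m-|\lambda|$ is
even and nonnegative.
\item[(P2)] For $k\le n$, $V_k$ occurs once in $V^{\ot k}$. Let $p_k$ be the
projector onto it, and set $p_{n+1}=0$. Then $p_{k+1}$ absorbs $p_k\ot\id$ and
$\id\ot p_k$ on either side.
\item[(P3)] The only summand $V_\lambda$ of $V_k\ot V$ with $|\lambda|<k+1$ is
one copy of $V_{k-1}$.
\end{enumerate}

\subsection{The pivotal structure and quantum dimensions}\label{sec:pivotal}

As in \cite{BERT}, we give $\Rep$ the ribbon structure of Snyder--Tingley
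\cite{ST}, and we treat it as strict. The quantum dimension of $V_\lambda$ is
then $(-1)^{|\lambda|}$ times its character at $q^{2\rho}$. The Frobenius--Schur
indicator of $V$ is $+1$ \cite[Lemma 5.7]{ST}. We can therefore fix a cup and a
cap for $V$ and compute with unoriented diagrams up to planar isotopy \cite{Sel}.

The braiding $\beta\in\End(V\ot V)$ satisfies $\bar\beta=\beta^{-1}$. It acts by
\begin{equation}\label{eq:eigen}
q\ \text{ on }V_{2\varpi_1},\qquad -q^{-1}\ \text{ on }V_2,\qquad
-q^{-2n-1}\ \text{ on }V_0;
\end{equation}
see \cite[\S10.2]{CP} or \cite{LR}. When $n=1$ the middle summand is absent.

Put $c=q^{n+1}+q^{-n-1}$. Then
\begin{equation}\label{eq:c}
\delta=-c[n]\qquad\text{and}\qquad [2n+2-j]-[j]=c\,[n+1-j]\quad\text{for all }j.
\end{equation}

\begin{lem}\label{lem:dim}
Let $d_k=\qdim V_k$ for $0\le k\le n$, and let $d_{n+1}=0$. Then
\[
[k+1]\,d_{k+1}=-\gamma_k\,[2n+2-k]\,d_k\qquad(0\le k\le n).
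\]
In particular $d_1=\delta$, and $d_0,\dots,d_n$ are nonzero.
\end{lem}

\begin{proof}
The case $k=n$ holds because $\gamma_n=0$. For $j\le n$, the character of $V_j$
is that of $\Lambda^j\C^{2n}$ minus that of $\Lambda^{j-2}\C^{2n}$
\cite[Theorem 17.5]{FH}. So $(-1)^jd_j$ is the coefficient of $t^j$ in
\[
(1-t^2)\prod_{i=1}^n(1+q^{2i}t)(1+q^{-2i}t)=(1-t)\prod_{i=-n}^n(1+q^{2i}t).
\]
By the quantum binomial theorem this coefficient is $B_j-B_{j-1}$, where
$B_j=\genfrac{[}{]}{0pt}{}{2n+1}{j}$. By \eqref{eq:c},
\[
B_k-B_{k-1}=cB_k\frac{[n-k+1]}{[2n+2-k]},\qquad
B_{k+1}-B_k=cB_k\frac{[n-k]}{[k+1]}.
\]
For $k<n$, the ratio of these two expressions gives the claim.
\end{proof}

\subsection{Schur--Weyl duality}\label{sec:SW}

The Hecke algebra $\Hk_m$ has generators $T_1,\dots,T_{m-1}$, subject to the
braid relations and $T_i-T_i^{-1}=q-q^{-1}$. It is split semisimple. Its simple
modules $L_\lambda$ are indexed by the partitions of $m$ and obey Young's
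branching rule. The central idempotent of $\Hk_k$ belonging to the one-column
partition is
\[
a_k=\frac{q^{k(k-1)/2}}{[k]!}\sum_{w\in\mathfrak S_k}(-q)^{-\ell(w)}T_w,
\qquad a_kT_i=T_ia_k=-q^{-1}a_k.
\]
Splitting the sum into cosets gives
$[k+1]a_{k+1}=q^k\sum_{j=0}^k(-q)^{-j}T_{k-j+1}\cdots T_k\,a_k$. Multiplying on
the left by $a_k$ turns this into $[k+1]a_{k+1}=q^ka_k-[k]a_kT_ka_k$, that is,
\begin{equation}\label{eq:hecke}
[k+1]\,a_{k+1}=[k]\,a_k(q-T_k)a_k-[k-1]\,a_k.
\end{equation}

Let $W$ be the vector representation of $U_q(\gln)$, and let $W_\lambda$ be the
simple module of highest weight $\lambda$.

\begin{thm}[{Jimbo \cite{Jim}; see also \cite[\S10.2]{CP}}]\label{thm:jimbo}
Let $T_i$ act on factors $i,i+1$ of $W^{\ot m}$, by $q$ on $W_{2\varpi_1}$ and
by $-q^{-1}$ on $W_{\varpi_2}$. This defines an action of $\Hk_m$ that commutes
with $U_q(\gln)$, and $W^{\ot m}\cong\bigoplus W_\lambda\ot L_\lambda$, summed
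over the partitions of $m$ with at most $n$ rows.
\end{thm}

By the branching rule, $a_{n+1}L_\lambda\ne0$ exactly when $\lambda$ has more
than $n$ rows. Hence
\begin{equation}\label{eq:SW}
\Hk_m/(a_{n+1})\xrightarrow{\ \sim\ }\End_{U_q(\gln)}(W^{\ot m}),
\end{equation}
where the ideal $(a_{n+1})$ is taken to be zero if $m\le n$.

We now relate this to type $C$. Define the \emph{degree} of a weight
$\sum\mu_i\epsilon_i$ to be $\sum\mu_i$. The short simple roots have degree $0$
and form the Dynkin diagram of $\gln$, while the long simple root has degree $2$.
So the weights of $V_\lambda$ have degree at most $|\lambda|$, and the part of
degree $|\lambda|$ is the $U_q(\gln)$-module $W_\lambda$. In particular, the
degree $m$ part of $V^{\ot m}$ is $W^{\ot m}$. Restriction to this part is an
algebra homomorphism
\[
\res\colon\End_{U_q(\spn)}(V^{\ot m})\to\End_{U_q(\gln)}(W^{\ot m}).
\]
Its kernel $N_m$ consists of the maps that vanish on all summands $V_\lambda$
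with $|\lambda|=m$. Let $\beta_i$ denote the braiding of factors $i,i+1$. By
\eqref{eq:eigen} and Theorem \ref{thm:jimbo},
\begin{equation}\label{eq:res}
\res(\beta_i)\text{ is the action of }T_i,\qquad
\res(p_k)\text{ is the action of }a_k\quad(k\le n+1).
\end{equation}

\begin{lem}\label{lem:ideal}
We have $N_0=N_1=0$. For $m\ge2$, composition is an isomorphism
\[
\Hom(V^{\ot(m-2)},V^{\ot m})\ot_{\End(V^{\ot(m-2)})}
\Hom(V^{\ot m},V^{\ot(m-2)})\xrightarrow{\ \sim\ }N_m.
\]
\end{lem}

\begin{proof}
The first statement is clear. Let $X_\lambda$ and $Y_\lambda$ be the
multiplicity spaces of $V_\lambda$ in $V^{\ot m}$ and $V^{\ot(m-2)}$.
Composition is the direct sum, over the $\lambda$ with $Y_\lambda\neq0$, of the
maps
\[
\Hom(Y_\lambda,X_\lambda)\ot_{\End(Y_\lambda)}\Hom(X_\lambda,Y_\lambda)
\to\End(X_\lambda).
\]
Each is bijective, because
$Y_\lambda^*\ot_{\End(Y_\lambda)}Y_\lambda\cong\C(q)$. By (P1), these $\lambda$
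are exactly those with $X_\lambda\ne0$ and $|\lambda|<m$.
\end{proof}

\subsection{Earlier work}\label{sec:earlier}

The presentation in Definition \ref{def:web} extends those of Kuperberg
\cite{Kup} for $n=2$ and Rose--Tatham \cite{RT} for $n=3$. There are now
analogues for the orthogonal group \cite{BoWu} and for type $B$ \cite{BER}. From
\cite{BERT} we borrow the formula for the crossing and the idea of reducing to
the objects $1^{\ot m}$ by splitting edges. We prove what we need about both.

The idea behind our induction comes from Birman--Wenzl \cite{BW} and Wenzl
\cite{Wen}. They analyze a BMW algebra by separating its Hecke quotient from an
ideal that is a Jones basic construction. Tuba--Wenzl \cite{TW} use this
decomposition to classify semisimple braided categories of types $B$, $C$ and
$D$, and their work is the closest to ours in method. Lemma \ref{lem:ideal} is a
form of the basic construction. Here it is applied to a category that is not
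known in advance to be semisimple, or even to have finite-dimensional morphism
spaces.

Xiao--Yang--Zhang \cite{XYZ}, building on \cite{HX}, present the subcategory
generated by $V$ as a tangle category modulo an antisymmetrizer. Quoting their
theorem would give another route to Theorem \ref{thm:main}. Their proof, however,
rests on type $C$ Schur--Weyl duality and the representation theory of BMW
algebras, both of which we avoid. They also use a trace to show that the
antisymmetrizer on $n+1$ strands vanishes, much as we do in
\S\ref{sec:functor}. Recursions for BMW antisymmetrizers go back to
Heckenberger--Sch\"uler \cite{HS}. The descending diagrams of
\S\ref{sec:tangles} are a standard tool of skein theory; see \cite{MW}.

\section{Expanded diagrammatics}\label{sec:diag}

In this section we impose only \eqref{a}--\eqref{d}, and we call the resulting
category $\Web^\circ$. For $X\in\End(1\ot1)$, we write $X_i$ for $X$ placed on
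strands $i,i+1$ of $1^{\ot m}$.

\subsection{Full merges and splits}

Define $M_k\colon1^{\ot k}\to k$ by $M_1=\id_1$ and
$M_{k+1}=m_{k,1}(M_k\ot\id_1)$. By \eqref{d} and induction, we also have
$M_{k+1}=m_{1,k}(\id_1\ot M_k)$. The half-turns $S_k=M_k^*$ therefore satisfy
\[
S_{k+1}=(\id_1\ot S_k)s_{1,k}=(S_k\ot\id_1)s_{k,1}.
\]
By \eqref{c} and induction,
\begin{equation}\label{eq:MS}
M_kS_k=[k]!\,\id_k.
\end{equation}
So $P_k=S_kM_k/[k]!$ is an idempotent with $P_k^*=P_k$. Note that $P_1=\id_1$,
$P_2=H/[2]$ and $P_{n+1}=0$. When more than $k$ strands are present, $P_k$ acts
on the first $k$. For $1\le k\le n$, define $D_k\in\End(1^{\ot(k+1)})$ by
\begin{equation}\label{eq:D}
D_k=[k+1]P_{k+1}-[k]\,P_k(\bar H_k-\gamma_kE_k)P_k-\tfrac{[n-k]}{[n]}P_k.
\end{equation}

\begin{lem}\label{lem:D}
Relation \eqref{e} is equivalent to $D_k=0$. Moreover $D_k=P_kD_kP_k$.
\end{lem}

\begin{proof}
Let $R$ be the left side of \eqref{e} minus the right side. Substitute
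$\id_{k-1}=M_{k-1}S_{k-1}/[k-1]!$ in $R$. The recursions for $M$ and $S$ then
give $(S_k\ot\id_1)R(M_k\ot\id_1)=[k]!\,D_k$. Both claims follow from
\eqref{eq:MS}.
\end{proof}

\subsection{The crossing}

By \eqref{a}--\eqref{c}, we have $E^2=\delta E$, $H^2=[2]H$ and $EH=HE=0$. So
\begin{equation}\label{eq:idem}
\id-H/[2]-E/\delta,\qquad H/[2],\qquad E/\delta
\end{equation}
are orthogonal idempotents with sum $\id$. Define
\begin{equation}\label{eq:g}
g=q\,\id+\tfrac{q^{-n}}{[n]}E-H.
\end{equation}
It acts on the three idempotents by $q$, $-q^{-1}$ and $-q^{-2n-1}$,
respectively. Inverting these scalars shows that
$g^{-1}=q^{-1}\id+\frac{q^n}{[n]}E-H$, whence
\begin{equation}\label{eq:skein}
g-g^{-1}=(q-q^{-1})(\id-E).
\end{equation}
Since $q[n]-q^n=[n-1]=q^{-1}[n]-q^{-n}$, we also find
\begin{equation}\label{eq:D1}
\bar g-g^{-1}=H-\bar H+\tfrac{[n-1]}{[n]}(E-\id)=D_1.
\end{equation}

When $D_1=0$, we can use \eqref{eq:D1} to eliminate $\bar H$ from \eqref{eq:D}.
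The identity $[k][n-1]-[n-k]=[k-1][n]$ then gives
\begin{equation}\label{eq:Dhecke}
D_k=[k+1]P_{k+1}-[k]\,P_k(q-g_k)P_k+[k-1]P_k+(\text{a scalar})\cdot P_kE_kP_k.
\end{equation}
Apart from the last term, the relation $D_k=0$ is thus the Hecke recursion
\eqref{eq:hecke}.

\section{Outline of the proof}\label{sec:outline}

\subsection*{Step 1: the functor}
We send each merge to a projector $p_k$. Relations \eqref{a}--\eqref{d} are then
immediate. The image of $D_k$ vanishes in top degree by the Hecke recursion. This
leaves a single scalar, which we compute by a trace.

\subsection*{Step 2: webs and tangles}
The braid relation for $g$ holds modulo a small space on which $\Phi$ is
injective, so it holds exactly. It follows that $\End(1^{\ot m})$ is spanned by
braids together with the ideal $J_m$ of morphisms that factor through fewer
strands.

\subsection*{Step 3: the induction}
The quotient by $J_m$ is identified by \eqref{eq:SW}. The ideal $J_m$ is built
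from webs with fewer boundary points, so it is identified with $N_m$ by induction
and Lemma \ref{lem:ideal}.

\section{The proofs}\label{sec:proof}

From now on $\Web=\Web(\spn)$ and $\FRep=\FRep(U_q(\spn))$.

\subsection{The functor}\label{sec:functor}

\begin{prop}\label{prop:functor}
There is a pivotal functor $\Phi\colon\Web\to\FRep$ with $\Phi(k)=V_k$,
$\Phi(P_k)=p_k$ and $\Phi(g)=\beta$.
\end{prop}

\begin{proof}
Realize $V_k$ as the image of $p_k$. The half-turn of an isotypic projector is
the projector for the dual type, so $p_k^*=p_k$. In other words, $p_k$ slides
around cups and caps. Hence $k$ nested cups or caps carrying $p_k$ form a cup or
cap for $V_k$, and the unoriented calculus extends to $V_k$-labeled edges. We
rescale this cap by $[k]!$ and this cup by $1/[k]!$, which does not change the
pivotal structure.

Send the $k$-labeled cup and cap to these morphisms, and send both $m_{1,k}$ and
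$m_{k,1}$ to $p_{k+1}$, as (P2) permits. The half-turn of a merge uses one cap
labeled $k+1$ and cups labeled $k$ and $1$. So $s_{k,1}$ and $s_{1,k}$ are sent
to $[k+1]p_{k+1}$.

Relation \eqref{a} holds by Lemma \ref{lem:dim}, and \eqref{b} by Schur's lemma.
Both sides of \eqref{c} go to $[k]p_k$, and both sides of \eqref{d} go to
$p_{k+2}$. We obtain a pivotal functor $\Phi\colon\Web^\circ\to\FRep$ with
$\Phi(P_k)=p_k$. It takes the idempotents \eqref{eq:idem} to the projectors onto
$V_{2\varpi_1}$, $V_2$ and $V_0$. Thus $\Phi(g)=\beta$ by \eqref{eq:eigen}, and
$\Phi(D_1)=\bar\beta-\beta^{-1}=0$ by \eqref{eq:D1}.

By Lemma \ref{lem:D}, it remains to show that $\Phi(D_k)=0$ for $2\le k\le n$.
Formula \eqref{eq:Dhecke} is valid after applying $\Phi$, and
$\Phi(E_k)\in N_{k+1}$. So $\res\Phi(D_k)=0$ by \eqref{eq:res} and
\eqref{eq:hecke}. Since $D_k=P_kD_kP_k$, we may regard $\Phi(D_k)$ as an
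endomorphism of $V_k\ot V$. By (P3), it is a scalar multiple of the projector
onto $V_{k-1}$. As $d_{k-1}\ne0$, it suffices to show that its quantum trace is
zero.

We compute the trace from \eqref{eq:D}, closing the last strand first. Closing
the right strand of $\bar H$ gives $0$ by \eqref{b}. Closing the right strand of
$E$ gives $\id_1$, and closing a free strand gives $\delta=-c[n]$. The trace is
therefore
\begin{align*}
[k+1]d_{k+1}+[k]\gamma_kd_k+c\,[n-k]\,d_k
&=[k+1]d_{k+1}+\gamma_k\bigl([k]+c\,[n-k+1]\bigr)d_k\\
&=[k+1]d_{k+1}+\gamma_k[2n+2-k]\,d_k,
\end{align*}
by \eqref{eq:c}. This is zero by Lemma \ref{lem:dim}.
\end{proof}

\subsection{The braid relation}

\begin{lem}\label{lem:braid}
In $\Web$ we have $g_1g_2g_1=g_2g_1g_2$.
\end{lem}

\begin{proof}
Let $Q\subset\End(1\ot1)$ be the span of $\id$, $E$ and $H$. It is a subalgebra,
and it is stable under quarter-turns because $D_1=0$. So attaching $E$ or $H$ to
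any two adjacent ends of an element of $Q$ gives another element of $Q$. The
functor $\Phi$ is injective on $Q$, since it sends the idempotents
\eqref{eq:idem} to the isotypic projectors of $V\ot V$. (If $n=1$, then $H$ is
already zero in $\Web$.)

Bending one end turns $Q$ into subspaces $Q'\subset\Hom(1,1^{\ot3})$ and
$Q''\subset\Hom(1^{\ot3},1)$. Let $I\subset\End(1^{\ot3})$ be the image of the
composition map on $Q'\ot Q''$. Then $I$ contains $E_1$ and $E_2$. It is stable
under half-turns, and under multiplication on either side by the $E_i$ and $H_i$.
The map
\[
Q'\ot Q''\to\Hom(V,V^{\ot3})\ot\Hom(V^{\ot3},V)\to\End(V^{\ot3})
\]
is injective, by Lemma \ref{lem:ideal} with $m=3$. Hence $\Phi$ is injective on
$I$.

We now work modulo $I$. By \eqref{eq:Dhecke}, the relation $D_2=0$ gives
$[3]!\,P_3\equiv H_1H_2H_1-H_1$. Since $P_3^*=P_3$, a half-turn yields
\[
H_1H_2H_1-H_1\equiv H_2H_1H_2-H_2.
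\]
(For $n=1$ both sides are zero.) Replacing each $g_i$ by $q-H_i$ and using
$H_i^2=[2]H_i$, we get
\[
g_1g_2g_1-g_2g_1g_2\equiv(H_2H_1H_2-H_2)-(H_1H_2H_1-H_1)\equiv0.
\]
So $g_1g_2g_1-g_2g_1g_2$ lies in $I$. Its image under $\Phi$ is zero because
$\beta$ is a braiding. Therefore it is zero.
\end{proof}

\subsection{Webs and tangles}\label{sec:tangles}

Since $\bar g=g^{-1}$, an unoriented tangle diagram defines a morphism in $\Web$,
with each crossing read as $g$. This morphism is invariant under the second
Reidemeister move, and under the third by Lemma \ref{lem:braid}. The first move
rescales it, because $g^{\pm1}\circ\cu=-q^{\mp(2n+1)}\cu$. By Reidemeister's
theorem, \emph{diagrams of isotopic tangles give proportional morphisms}.

For an object $w=k_1\ot\dots\ot k_r$, put $|w|=\sum k_i$ and $[w]!=\prod[k_i]!$.
Let $M_w$ and $S_w$ be the tensor products of the $M_{k_i}$ and of the $S_{k_i}$.
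By \eqref{eq:MS},
\begin{equation}\label{eq:retract}
M_wS_w=[w]!\,\id_w.
\end{equation}

\begin{lem}\label{lem:span}
The space $\Hom_{\Web}(1^{\ot a},1^{\ot b})$ is spanned by tangle diagrams.
\end{lem}

\begin{proof}
Let $\mathcal T$ be the pivotal subcategory spanned by tangle diagrams. It
contains $H$ by \eqref{eq:g}. The relations $D_k=0$ then show, by induction, that
it contains each $P_k$.

Call $f\colon w\to w'$ \emph{good} if $S_{w'}fM_w\in\mathcal T$. Linear
combinations and tensor products of good morphisms are good. So are composites,
by \eqref{eq:retract}. If $f$ is $\id_k$, a merge with output $k$, or a
$k$-labeled cup or cap, then $S_{w'}fM_w$ is $S_kM_k=[k]!P_k$, possibly with some
ends bent. So all morphisms are good. When $w$ and $w'$ are powers of $1$, both
$M_w$ and $S_{w'}$ are identities, and the lemma follows.
\end{proof}

For $m\ge2$, let $J_m\subset\End_{\Web}(1^{\ot m})$ be the span of the composites
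$1^{\ot m}\to1^{\ot(m-2)}\to1^{\ot m}$. Put $J_0=J_1=0$. Then $J_m$ is a
two-sided ideal containing each $E_i$. Since $\delta\neq0$, it also contains
every morphism that factors through $1^{\ot(m-2j)}$ with $j\ge1$.

\begin{lem}\label{lem:quotient}
The assignment $T_i\mapsto g_i$ defines a surjective homomorphism
\[
\Hk_m/(a_{n+1})\to\End_{\Web}(1^{\ot m})/J_m.
\]
\end{lem}

\begin{proof}
The relations of $\Hk_m$ hold modulo $J_m$, by Lemma \ref{lem:braid} and
\eqref{eq:skein}. Comparing \eqref{eq:hecke} with \eqref{eq:Dhecke} shows, by
induction, that $a_k\mapsto P_k$ for $k\le\min(m,n+1)$. In particular
$a_{n+1}\mapsto0$ if $m>n$. So the homomorphism exists.

By Lemma \ref{lem:span}, it remains to show that every tangle diagram is a
combination of braids modulo $J_m$. We induct on the number of crossings. Order
and orient the components, and choose a base point on each closed one. The
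diagram is \emph{descending} if, when the components are traversed in order,
every crossing is first met on its upper strand. Any diagram can be made
descending by switching crossings. By \eqref{eq:skein}, a switch changes the
morphism by diagrams with fewer crossings. So we may assume that the diagram is
descending.

A descending diagram represents a tangle whose components lie in separate layers
above the page, with the height decreasing along each arc. Its closed components
are unknots, split from the rest, and they contribute a scalar. Two arcs in one
layer with the same ends and the same decreasing height function are isotopic, by
linear interpolation. So, up to a scalar, we may replace our diagram by any
descending diagram without closed components whose arcs have the same ends, order
and orientations.

If every arc joins the bottom to the top, choose the new diagram to be a braid.
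Otherwise $m-2j$ arcs do so, for some $j\ge1$. In that case choose a diagram that
meets some horizontal line in just $m-2j$ points. It lies in $J_m$.
\end{proof}

\subsection{The induction}

\begin{thm}\label{thm:ff}
For all $a,b\ge0$, the map
\[
\Phi\colon\Hom_{\Web}(1^{\ot a},1^{\ot b})\to
\Hom_{U_q(\spn)}(V^{\ot a},V^{\ot b})
\]
is bijective.
\end{thm}

\begin{proof}
If $a+b$ is odd, both sides are zero, by Lemma \ref{lem:span} and (P1). Let
$a+b=2m$, and induct on $m$. Since $\Phi$ commutes with bending ends, we may take
$a=b=m$.

We first claim that $\Phi$ maps $J_m$ bijectively onto $N_m$. For $m\le1$ both
are zero. For $m\ge2$, consider the maps
\[
\Hom(1^{\ot(m-2)},1^{\ot m})\ot_{\End(1^{\ot(m-2)})}
\Hom(1^{\ot m},1^{\ot(m-2)})
\twoheadrightarrow J_m\xrightarrow{\ \Phi\ }N_m,
\]
the first being composition. The three morphism spaces on the left have fewer
than $2m$ boundary points. By induction, $\Phi$ identifies them with their
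counterparts in $\Rep$. The composite is therefore the isomorphism of Lemma
\ref{lem:ideal}. As the first map is onto, the second is bijective.

Next consider the maps
\[
\Hk_m/(a_{n+1})\twoheadrightarrow\End_{\Web}(1^{\ot m})/J_m
\xrightarrow{\ \res\circ\Phi\ }\End_{U_q(\gln)}(W^{\ot m}),
\]
the first being that of Lemma \ref{lem:quotient}. By \eqref{eq:res}, the
composite is the isomorphism \eqref{eq:SW}. Again the first map is onto, so the
second is bijective.

Now suppose that $\Phi(f)=0$. Then $\res\Phi(f)=0$, so $f\in J_m$, and so $f=0$
by the claim. Finally, let $h\in\End(V^{\ot m})$, and choose $f$ with
$\res\Phi(f)=\res h$. Then $h-\Phi(f)\in N_m=\Phi(J_m)$, so $h$ is in the image
of $\Phi$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The pivotal functor $\Phi$ of Proposition \ref{prop:functor} is essentially
surjective by construction. By \eqref{eq:retract}, every object $w$ is a retract
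of $1^{\ot|w|}$. So the map that $\Phi$ induces on $\Hom(w,w')$ is a direct
summand of the map it induces on $\Hom(1^{\ot|w|},1^{\ot|w'|})$. The latter is
bijective by Theorem \ref{thm:ff}, hence so is the former. Thus $\Phi$ is an
equivalence of pivotal categories.

Let $g_{a,b}$ be the positive braid in the $g_i$ that carries $a$ strands across
$b$ strands, and put
\begin{equation}\label{eq:braiding}
\beta_{w,w'}=\frac{1}{[w]!\,[w']!}\,
(M_{w'}\ot M_w)\;g_{|w|,|w'|}\;(S_w\ot S_{w'}).
\end{equation}
Since $\Phi(g)=\beta$, naturality of the braiding in $\Rep$ and
\eqref{eq:retract} show that $\Phi(\beta_{w,w'})$ is the braiding of $\Phi(w)$
with $\Phi(w')$. As $\Phi$ is faithful, the morphisms \eqref{eq:braiding} form a
braiding on $\Web$, and $\Phi$ preserves it. The twist is determined by the
braiding and the pivotal structure. Hence $\Web$ is a ribbon category, and $\Phi$
is an equivalence of ribbon categories.
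\end{proof}

\begin{thebibliography}{BoWu}

\bibitem[BW]{BW} J.~Birman and H.~Wenzl,
\emph{Braids, link polynomials and a new algebra},
Trans. Amer. Math. Soc. 313 (1989), 249--273.

\bibitem[BER]{BER} E.~Bodish, B.~Elias and D.~E.~V.~Rose,
\emph{Type $B$ webs}, arXiv:2607.13252.

\bibitem[BERT]{BERT} E.~Bodish, B.~Elias, D.~E.~V.~Rose and L.~Tatham,
\emph{Type $C$ webs}, arXiv:2103.14997.

\bibitem[BoWu]{BoWu} E.~Bodish and H.~Wu,
\emph{Webs for the quantum orthogonal group}, arXiv:2309.03623.

\bibitem[CKM]{CKM} S.~Cautis, J.~Kamnitzer and S.~Morrison,
\emph{Webs and quantum skew Howe duality}, Math. Ann. 360 (2014), 351--390.

\bibitem[CP]{CP} V.~Chari and A.~Pressley,
\emph{A guide to quantum groups}, Cambridge University Press, 1994.

\bibitem[FH]{FH} W.~Fulton and J.~Harris,
\emph{Representation theory: a first course}, Springer, 1991.

\bibitem[HS]{HS} I.~Heckenberger and A.~Sch\"uler,
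\emph{Symmetrizer and antisymmetrizer of the Birman--Wenzl--Murakami algebras},
Lett. Math. Phys. 50 (1999), 45--51.

\bibitem[Hu]{Hu} J.~Hu,
\emph{BMW algebra, quantized coordinate algebra and type $C$ Schur--Weyl
duality}, Represent. Theory 15 (2011), 1--62.

\bibitem[HX]{HX} J.~Hu and Z.~Xiao,
\emph{On tensor spaces for Birman--Murakami--Wenzl algebras},
J. Algebra 324 (2010), 2893--2922.

\bibitem[Jim]{Jim} M.~Jimbo,
\emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the
Yang--Baxter equation}, Lett. Math. Phys. 11 (1986), 247--252.

\bibitem[Kup]{Kup} G.~Kuperberg,
\emph{Spiders for rank $2$ Lie algebras},
Comm. Math. Phys. 180 (1996), 109--151.

\bibitem[LR]{LR} R.~Leduc and A.~Ram,
\emph{A ribbon Hopf algebra approach to the irreducible representations of
centralizer algebras: the Brauer, Birman--Wenzl, and type $A$ Iwahori--Hecke
algebras}, Adv. Math. 125 (1997), 1--94.

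\bibitem[MW]{MW} H.~R.~Morton and A.~J.~Wassermann,
\emph{A basis for the Birman--Wenzl algebra}, 1989; arXiv:1012.3116.

\bibitem[RT]{RT} D.~E.~V.~Rose and L.~Tatham,
\emph{On webs in quantum type $C$}, arXiv:2006.02491.

\bibitem[Sel]{Sel} P.~Selinger,
\emph{Autonomous categories in which $A\cong A^*$},
Proceedings of the 7th Workshop on Quantum Physics and Logic, 2010.

\bibitem[ST]{ST} N.~Snyder and P.~Tingley,
\emph{The half-twist for $U_q(\mathfrak g)$ representations},
Algebra Number Theory 3 (2009), 809--834.

\bibitem[Sun]{Sun} S.~Sundaram,
\emph{On the combinatorics of representations of $Sp(2n,\C)$},
Ph.D. thesis, MIT, 1986.

\bibitem[TW]{TW} I.~Tuba and H.~Wenzl,
\emph{On braided tensor categories of type $BCD$},
J. Reine Angew. Math. 581 (2005), 31--69.

\bibitem[Wen]{Wen} H.~Wenzl,
\emph{Quantum groups and subfactors of type $B$, $C$, and $D$},
Comm. Math. Phys. 133 (1990), 383--432.

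\bibitem[XYZ]{XYZ} Z.~Xiao, Y.~Yang and Y.~Zhang,
\emph{The diagram category of framed tangles and invariants of quantized
symplectic group}, arXiv:1512.04804.

\end{thebibliography}

\end{document}
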